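\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}

\title{The exact minimum number of large angles determined by points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many of the angles determined by $n$ points in the plane must exceed a given value $\alpha$? Szekeres showed in 1941 that more than $2^k$ points always determine an angle larger than $\alpha_k=(1-1/k)\pi$. In 1979 Conway, Croft, Erd\H{o}s and Guy raised the counting problem, and studied the limiting proportions $F(\alpha)$ and $G(\alpha)$ of angles that are forced to lie above and below $\alpha$.

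We solve the counting problem just above each of Szekeres's thresholds, for every $k\ge2$ and every $n$. The minimum is attained by placing the points, as evenly as possible, near $2^{k-1}$ short segments. We also prove that
\[
F(\alpha_k+)=\frac{1}{3\cdot4^{k-1}}<F(\alpha_k),
\]
so $F$ has infinitely many discontinuities. The main step is to determine the least number of monochromatic two-edge paths in a tournament whose edges have $k$ colors. For small angles, we prove that $G=5/12$ on $[\pi/3,\pi/2)$, and we determine $G(\alpha)$ within a factor $1.1$ for all sufficiently small $\alpha$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

%======================================================================
\section{Introduction and main results}
%======================================================================

\subsection*{Large angles}
A set of $n$ points in the plane, no three on a line, determines $3\binom n3$ angles. Let $f(n,\alpha)$ be the least possible number of these angles that exceed $\alpha$. In 1979, Conway, Croft, Erd\H{o}s and Guy \cite{CCEG} raised the problem of determining
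\[
 F(\alpha)=\lim_{n\to\infty}\frac{f(n,\alpha)}{3\binom n3},\qquad 0<\alpha<\pi .
\]
The limit exists, because averaging over subsets shows that the ratio is nondecreasing in $n$. They noted that $F=1/3$ below $\pi/3$. Beyond this range they gave bounds, among them
\begin{equation}\label{eq:cceg}
 \tfrac19\le F(\pi/2)\le\tfrac4{27},\qquad F(2\pi/3)\ge\tfrac5{171},
\end{equation}
and an exponentially small lower bound near $\pi$.

The natural thresholds for this problem are
\[
 \alpha_k=\Bigl(1-\frac1k\Bigr)\pi,\qquad k\ge2 .
\]
Szekeres \cite{Sz} proved that if $\alpha$ is slightly larger than $\alpha_k$, then $f(n,\alpha)=0$ exactly when $n\le2^k$. This paper finds the value of $f(n,\alpha)$ just above $\alpha_k$ for all larger $n$, and the right limit of $F$ at every $\alpha_k$.

\subsection*{Small angles}
The function $G(\alpha)$ of \cite{CCEG} is defined in the same way from the angles smaller than $\alpha$. It equals $2/3$ above $\pi/2$. Below $\pi/2$, the bounds of \cite{CCEG} include $G(\pi/3)\ge1/3$, and $G(\alpha)\ge2(\alpha/\pi)^3$ for small $\alpha$. We find $G(\pi/3)$ exactly, and the true order of $G$ near $0$.

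\subsection*{The idea}
Szekeres cuts a half-turn of directions into $k$ equal sectors. This orients each segment and gives it one of $k$ colors, and a monochromatic path $x\to y\to z$ makes an angle larger than $\alpha_k$ at $y$. If there is no such path, then recording which colors enter each point maps the points injectively to the cube $\{0,1\}^k$.

To count the paths, we replace this single label by a sequence of unit vectors indexed by the cube. The inner products between the vectors of two points are bounded above in terms of their color degrees. The sum of all these inner products is bounded below by convexity. The two bounds give the exact answer if each vector is spread uniformly over a suitable affine subspace of $\mathbb F_2^k$ of even dimension. Section~\ref{sec:example} shows the smallest case in which such a subspace is needed.

\subsection{Results}
Let $T_k(n)$ be the number of triples that lie inside a part when $n$ objects are divided as evenly as possible into $2^{k-1}$ parts. Explicitly,
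\begin{equation}\label{eq:T}
 T_k(n)=2^{k-1}\binom L3+s\binom L2,\qquad n=2^{k-1}L+s,\quad 0\le s<2^{k-1}.
\end{equation}
For fixed $k$ we have $T_k(n)/\binom n3\to4^{1-k}$.

\begin{theorem}[The exact number of large angles]\label{thm:exact}
Let $k\ge2$ and $n\ge3$. Then
\[
 f(n,\alpha)=T_k(n)\qquad\text{for}\quad \alpha_k<\alpha\le\alpha_k+\frac{2\pi}{kn^2}.
\]
\end{theorem}

For example, $100$ points always determine at least $4\binom{25}3=9200$ angles larger than $120.001^\circ$, and some sets determine no more. The interval in Theorem~\ref{thm:exact} shrinks as $n$ grows. The next result lets $n\to\infty$ first.

\begin{theorem}[Right limits and jumps of $F$]\label{thm:F}
Let $k\ge2$. For $\alpha_k<\alpha<\pi$,
\begin{equation}\label{eq:F}
 4^{1-k}-\frac k\pi(\alpha-\alpha_k)\;\le\;3F(\alpha)\;\le\;4^{1-k}.
\end{equation}
In particular $F(\alpha_k+)=4^{1-k}/3$. Moreover $F(\alpha_k)>F(\alpha_k+)$, so $F$ is discontinuous at every $\alpha_k$.
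\end{theorem}

Both theorems rest on a combinatorial statement. A \emph{$k$-colored tournament} is a complete graph in which every edge has an orientation and a color in $\{1,\dots,k\}$. By a \emph{monochromatic path} we always mean a directed path $x\to y\to z$ whose two edges have the same color.

\begin{theorem}[Monochromatic paths]\label{thm:paths}
For $k\ge2$, every $k$-colored tournament on $n$ vertices has at least $T_k(n)$ monochromatic paths. Equality is attained for every $n$ and $k$.
\end{theorem}

The results for small angles have short separate proofs.

\begin{theorem}[Small angles]\label{thm:G}
We have $G(\alpha)=5/12$ for $\pi/3\le\alpha<\pi/2$. As $\alpha\to0$,
\[
 \Bigl(\frac12+\frac{\pi^2}{24}-o(1)\Bigr)\frac\alpha\pi\;\le\;G(\alpha)\;\le\;\bigl(1+o(1)\bigr)\frac\alpha\pi ,
\]
where $\frac12+\frac{\pi^2}{24}=0.911\ldots$.
\end{theorem}

We do not determine $F$ and $G$ everywhere. In particular, the values $F(\alpha_k)$ on the upper side of the jumps remain unknown (Section~\ref{sec:open}).

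\subsection*{Related work}
\emph{The largest angle.} The coloring by sectors, the labels in $\{0,1\}^k$ and the construction on separated scales come from \cite{Sz}. Our extremal sets are Szekeres's, with each closest pair replaced by a row of points. Erd\H{o}s and Szekeres \cite{ES} showed that $2^k$ points already determine an angle of at least $\alpha_k$. We use this to prove the jumps. For $k=2,3$ the jumps also follow from \eqref{eq:cceg} and the construction. For the largest angle among other numbers of points, see Sendov \cite{Sendov}.

\emph{Tur\'an densities.} Just above $\alpha_k$, the triangles with a large angle form a $3$-uniform hypergraph with an edge inside every set of $2^k+1$ vertices. By de Caen's bound \cite{dC}, such a hypergraph has asymptotic density at least $1/\binom{2^k}2$. For large $k$ this is about half the value $4^{1-k}$ in Theorem~\ref{thm:F}. Tur\'an's conjecture for complete $3$-uniform hypergraphs would have given exactly $4^{1-k}$. However, Ma and Zhao \cite{MZ} recently disproved that conjecture for every clique with at least five vertices. So the sharp constant cannot be deduced from this hypergraph property alone.

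\emph{Monotone triples.} Goodman \cite{Goodman} found the least number of monochromatic triangles in a two-colored complete graph. Myers \cite{Myers} showed that a permutation of length $n$ has at least $T_2(n)$ monotone subsequences of length three. This is the case of Theorem~\ref{thm:paths} in which there are two colors and both are transitive, and it suffices for Theorem~\ref{thm:exact} and \eqref{eq:F} when $k=2$.

\emph{What is new here.} We obtain the sharp lower bound for every number of colors. If only singleton subspaces are used, our argument is a form of Landau's inequalities for tournament scores \cite{Landau}, applied after reversing some of the colors. The subspaces of even dimension are familiar as supports of minimal vectors of the Barnes--Wall lattices \cite{BW}. Their use for counting paths, and the construction in Lemma~\ref{lem:schedule}, appear to be new.

%======================================================================
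\section{AI usage and verification}
%======================================================================

This paper was written by an AI model. No proof relies on a computer calculation, and none has been formalized. Apart from standard inequalities and Mantel's theorem, everything used in the proofs is proved below.

%======================================================================
\section{The method: Counting monochromatic paths}\label{sec:method}
%======================================================================

Fix a $k$-colored tournament on $n$ vertices. Let $a_i(y)$ and $b_i(y)$ be the numbers of edges of color $i$ that enter and leave $y$. The number of monochromatic paths is
\[
 \Pi=\sum_y\sum_{i=1}^k a_i(y)\,b_i(y).
\]
Write $\Sigma=\{0,1\}^k=\mathbb F_2^k$, with standard basis $e_1,\dots,e_k$. A \emph{corner} $\sigma\in\Sigma$ is even or odd according to the sum of its coordinates.

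\subsection{A small example}\label{sec:example}
We outline the proof that $\Pi\ge3n-16$ when $k=2$. For $n=6,7,8$ this gives the sharp values $2,5,8$. Each step is proved in general in the next subsection.

Put $q_i(y)=\min\{a_i(y),2\}$. The point $q(y)/2$ is a corner, the midpoint of a side, or the center of the unit square. Give $y$ two unit vectors in $\R^\Sigma$, as in the table. Let $c_1\in\R^\Sigma$ be $2$ on even corners and $1$ on odd corners, and let $c_2=3-c_1$. The \emph{reward} of $y$ is the inner product of its first vector with $c_1$ plus that of its second vector with $c_2$.
\begin{center}
\begin{tabular}{lllcc}
\toprule
$q/2$ & first vector & second vector & reward & $\sum_iq_i(2-q_i)$\\
\midrule
corner & its indicator & its indicator & $3$ & $0$\\
midpoint & indicator of the even end & indicator of the odd end & $4$ & $1$\\
center & $(\frac12,\frac12,\frac12,\frac12)$ & $(\frac12,\frac12,\frac12,\frac12)$ & $6$ & $2$\\
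\bottomrule
\end{tabular}
\end{center}
For each pair of vertices, add the inner product of their first vectors to that of their second vectors. For an edge $x\to y$ of color $i$ the result is at most $q_i(x)+2-q_i(y)$. It follows that the total over all pairs is at most $\Pi+\sum_{y,i}q_i(y)(2-q_i(y))$. By convexity, the same total is at least the sum of all rewards minus $16$. In every row the reward exceeds the last column by at least $3$, so $\Pi\ge3n-16$.

The last row needs a reward of $5$, while two indicators of corners earn at most $4$. This is why we also use vectors spread over several corners.

\subsection{The general method}\label{sec:general}
Fix an integer $m\ge1$. We call $j\in\{1,\dots,m\}$ a \emph{slot}, and define $c_j\in\R^\Sigma$ by
\[
 c_j(\sigma)=\begin{cases}m+1-j&\text{if $\sigma$ is even},\\ j&\text{if $\sigma$ is odd}.\end{cases}
\]
A \emph{state} is an affine subspace $A\subseteq\mathbb F_2^k$ of even dimension. Singletons are states. To a state we attach the unit vector $\chi_A=|A|^{-1/2}\mathbf 1_A\in\R^\Sigma$. Let $p_i(A)$ be the proportion of $\sigma\in A$ with $\sigma_i=1$. Since $A$ is affine, $p_i(A)\in\{0,\frac12,1\}$.

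\begin{lemma}[Overlaps]\label{lem:overlap}
For all states $A,B$ and every coordinate $i$,
\[
 \langle\chi_A,\chi_B\rangle\le p_i(A)+1-p_i(B).
\]
\end{lemma}

\begin{proof}
If $p_i(B)\le p_i(A)$, the right side is at least $1$, and both vectors have norm $1$. If $p_i(B)-p_i(A)=1$, then $A$ and $B$ are disjoint. In the remaining case the right side is $\frac12$ and $A\ne B$, and we may assume that $A$ and $B$ meet. Let $r$ and $r'$ be the codimensions of $A\cap B$ in $A$ and in $B$. Then $r+r'$ is positive. It is even because $\dim A$ and $\dim B$ are even. Hence $\langle\chi_A,\chi_B\rangle=2^{-(r+r')/2}\le\frac12$.
\end{proof}

A \emph{schedule} is a sequence of states $(A_1,\dots,A_m)$, and its \emph{reward} is $\sum_j\langle\chi_{A_j},c_j\rangle$. The next lemma is the main construction. Part (iii) is used only in Section~\ref{sec:near}.

\begin{lemma}[Schedules]\label{lem:schedule}
For every $q\in\{0,\dots,m\}^k$ there is a schedule such that
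\begin{enumerate}
\item[(i)] $\sum_jp_i(A_j)=q_i$ for every $i$;
\item[(ii)] its reward is at least $\binom{m+1}2+\sum_iq_i(m-q_i)$;
\item[(iii)] whenever $A_j$ is a singleton $\{\sigma\}$, we have $|q_i-m\sigma_i|<c_j(\sigma)$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c_{m+1-j}(\sigma+e_i)=c_j(\sigma)$. So translating every state by $e_i$ and reversing the order of the slots turns a valid schedule for $q$ into a valid schedule for the vector with $q_i$ replaced by $m-q_i$. We may also permute coordinates. It is therefore enough to treat the case
\[
 m/2\ge q_1\ge q_2\ge\dots\ge q_k .
\]

Put $h=m-q_1$. Start with the state $\{0\}$ in slots $1,\dots,h$ and the state $\{e_1\}$ in slots $h+1,\dots,m$. Then $\sum_jp_1(A_j)=q_1$, and the sums for the other coordinates are zero. The reward is
\[
 \sum_{j=1}^m j+\sum_{j=1}^h(m+1-2j)=\binom{m+1}2+q_1(m-q_1).
\]

We now make steps $v=1,\dots,q_2$. Each step changes the state in one slot that still holds $\{0\}$ and in one slot that still holds $\{e_1\}$. Such slots exist because $v\le q_1\le h$. At step $v$ put
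\[
 d=\#\{i:q_i\ge v\}\ge2,\qquad C=\operatorname{span}(e_1,\dots,e_d).
\]
We claim that the step can raise the reward by at least
\begin{equation}\label{eq:gain}
 (d-1)(m+1-2v).
\end{equation}

\emph{Suppose that $d$ is even.} Let $j$ be the last slot that holds $\{0\}$ and $j'$ the first that holds $\{e_1\}$. Put the state $C$ in both. Only $v-1$ slots of each kind have been changed, so $j\ge h+1-v$ and $j'\le h+v$. The old contribution of the two slots is $(m+1-j)+j'\le m+2v$. Half of the corners of $C$ are even, so the new contribution is $2^{d/2}(m+1)$. For even $d$ we have $2^{d/2}\ge d$. The gain is therefore at least $(d-1)(m+1)-2v$, which is at least \eqref{eq:gain}.

\emph{Suppose that $d$ is odd.} Let $j$ be the first slot that holds $\{0\}$ and $j'$ the last that holds $\{e_1\}$. Put the set of even corners of $C$ in slot $j$, and the set of odd corners of $C$ in slot $j'$. Both are states of dimension $d-1$. Now $j\le v$ and $j'\ge m+1-v$, so the old contribution is $(m+1-j)+j'\ge2(m+1-v)$. The step multiplies it by $2^{(d-1)/2}\ge1+(d-1)/2$. The gain is therefore at least $(d-1)(m+1-v)$, which is again at least \eqref{eq:gain}.

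In both cases the two new states have $p_i=\frac12$ for $i\le d$ and $p_i=0$ for $i>d$. In the odd case this uses $d\ge3$. So step $v$ leaves $\sum_jp_1(A_j)$ unchanged, and it adds $1$ to $\sum_jp_i(A_j)$ for exactly those $i\ge2$ with $q_i\ge v$. This proves (i). Summing \eqref{eq:gain} over the steps gives a total gain of at least
\[
 \sum_{i\ge2}\sum_{v=1}^{q_i}(m+1-2v)=\sum_{i\ge2}q_i(m-q_i),
\]
which proves (ii).

The singletons of the final schedule are in slots that were never changed. If $A_j=\{0\}$, then $j\le h$, so $c_j(0)>q_1\ge q_i$ for every $i$. If $A_j=\{e_1\}$, then $c_j(e_1)=j>m-q_1$, and $m-q_1\ge q_i$ for every $i$. This proves (iii).
\end{proof}

\begin{lemma}[Convexity]\label{lem:convex}
Let $z_1,\dots,z_n\in[0,1]$ have sum $Z$, and let $c\ge0$ be an integer. Then
\[
 \sum_{x<y}z_xz_y-cZ+\binom{c+1}2\;\ge\;\max\Bigl\{0,\frac{(Z-c)^2-1}4\Bigr\}.
\]
\end{lemma}

\begin{proof}
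Let $N$ be a sum of independent Bernoulli variables with means $z_1,\dots,z_n$. The left side equals
\[
 \E\Bigl[\binom N2-cN+\binom{c+1}2\Bigr]=\tfrac12\,\E\bigl[(N-c)(N-c-1)\bigr].
\]
This is nonnegative because $N-c$ is an integer. By Jensen's inequality it is also at least $\frac12w(w-1)$, where $w=Z-c$, and $\frac12w(w-1)\ge\frac14(w^2-1)$.
\end{proof}

We now apply the three lemmas to the tournament. For each vertex $y$ put
\[
 q_i(y)=\min\{a_i(y),m\},
\]
and let $(A_j(y))_j$ be a schedule for $q(y)$ as in Lemma~\ref{lem:schedule}. Define
\[
 K(x,y)=\sum_{j=1}^m\langle\chi_{A_j(x)},\chi_{A_j(y)}\rangle,\qquad
 W_j=\sum_y\chi_{A_j(y)}\in\R^\Sigma .
\]
By Lemma~\ref{lem:overlap} and Lemma~\ref{lem:schedule}(i),
\begin{equation}\label{eq:K}
 K(x,y)\le q_i(x)+m-q_i(y)\qquad\text{for all $x,y$ and all $i$}.
\end{equation}
The \emph{slack} of an edge $x\to y$ of color $i$ is the right side of \eqref{eq:K} minus the left side. Let $S_1$ be the sum of the slacks of all edges, and put
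\[
 S_2=\sum_{j,\sigma}\max\Bigl\{0,\frac{(W_j(\sigma)-c_j(\sigma))^2-1}4\Bigr\}.
\]
Both $S_1$ and $S_2$ are sums of nonnegative terms.

\begin{proposition}\label{prop:cert}
For every integer $m\ge1$,
\[
 \Pi\;\ge\;n\binom{m+1}2-2^k\binom{m+2}3+S_1+S_2 .
\]
\end{proposition}

\begin{proof}
Let $a,b\ge0$ and $q=\min\{a,m\}$. The product $(a-q)(b-m+q)$ is zero if $a\le m$, and it is $(a-m)b\ge0$ otherwise. Expanding it gives
\[
 ab\ge a(m-q)+bq-q(m-q).
\]
Apply this to each vertex and each color, and put $Q=\sum_{y,i}q_i(y)(m-q_i(y))$. An edge $x\to y$ of color $i$ is counted once in $b_i(x)$ and once in $a_i(y)$. It therefore contributes $q_i(x)+m-q_i(y)$ to the sum of the terms $a(m-q)+bq$. Hence
\begin{equation}\label{eq:first}
 \Pi\ge\sum_{\{x,y\}}K(x,y)+S_1-Q,
\end{equation}
where the sum is over unordered pairs of distinct vertices.

For each slot $j$ and corner $\sigma$, apply Lemma~\ref{lem:convex} with $z_y=\chi_{A_j(y)}(\sigma)$ and $c=c_j(\sigma)$. For fixed $\sigma$ the numbers $c_j(\sigma)$ run through $1,\dots,m$, and $\sum_{c=1}^m\binom{c+1}2=\binom{m+2}3$. Summing gives
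\[
 \sum_{\{x,y\}}K(x,y)\ge\sum_j\langle W_j,c_j\rangle-2^k\binom{m+2}3+S_2 .
\]
The first term on the right is the sum of the rewards of all vertices. By Lemma~\ref{lem:schedule}(ii) it is at least $n\binom{m+1}2+Q$. Substituting in \eqref{eq:first} completes the proof.
\end{proof}

\subsection{The exact number of monochromatic paths}\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Write $n=2^{k-1}L+s$ as in \eqref{eq:T}. If $L\le1$, then $T_k(n)=0$ and the lower bound is trivial. Otherwise take $m=L-1$. Since $L\binom L2-2\binom{L+1}3=\binom L3$, Proposition~\ref{prop:cert} becomes
\begin{equation}\label{eq:slack}
 \Pi\ge T_k(n)+S_1+S_2\ge T_k(n).
\end{equation}

For equality, divide the vertices as evenly as possible into parts indexed by $\tau\in\{0,1\}^{k-1}$, and number the vertices in each part. Give an edge inside a part color $k$, and orient it towards the larger number. For an edge between two parts, let $i$ be the first coordinate in which their indices differ. Give it color $i$, and orient it from the part with $\tau_i=0$ to the part with $\tau_i=1$. For $i<k$, no vertex has both an entering and a leaving edge of color $i$. In color $k$ there is one path for each triple inside a part. So $\Pi=T_k(n)$.
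\end{proof}

%======================================================================
\section{From paths to angles by recording directions}\label{sec:angles}
%======================================================================

\subsection{The upper-bound construction}\label{sec:construction}
Let $u_i$ be the unit vector with direction $i\pi/k$, for $1\le i\le k$. Take the extremal tournament of Section~\ref{sec:paths}, and place vertex number $\ell$ of part $\tau$ at
\[
 \sum_{i<k}\tau_i\eta^iu_i+\ell\eta^ku_k ,
\]
where $\eta>0$ is small. If $x\to y$ has color $i$, then the direction of $y-x$ tends to that of $u_i$ as $\eta\to0$. So the angle between two edges of different colors has a limit in $[\pi/k,\alpha_k]$. The angle between two edges of the same color tends to $\pi$ if they form a directed path, and to $0$ otherwise.

Fix $\alpha\in(\alpha_k,\pi)$. For small $\eta$, exactly $T_k(n)$ angles are larger than $\alpha$ and all others are smaller. A small perturbation preserves this and removes the collinear triples. Hence
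\begin{equation}\label{eq:upper}
 f(n,\alpha)\le T_k(n)\qquad(\alpha_k<\alpha<\pi).
\end{equation}

\subsection{The lower bounds}\label{sec:lower}
Let $P$ be a set of $n$ points and let $\theta\in\R$. The \emph{sector coloring} at $\theta$ is the $k$-colored tournament on $P$ in which $x\to y$ has color $i$ when the direction of $y-x$ lies in
\[
 \bigl[\theta+(i-1)\pi/k,\ \theta+i\pi/k\bigr)\pmod{2\pi}.
\]
If $x\to y\to z$ is monochromatic, then the directions of $y-x$ and $z-y$ differ by less than $\pi/k$. So $\angle xyz>\alpha_k$. Different paths give different angles.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Reduce the directions of the $\binom n2$ segments modulo $\pi/k$. They leave an empty open arc of length at least $\delta=\pi/\bigl(k\binom n2\bigr)$. Let $\theta$ be its midpoint. Every segment then has direction at distance at least $\delta/2$ from the boundaries of its sector. So every monochromatic path makes an angle of at least $\alpha_k+\delta$. Since $\delta>2\pi/(kn^2)$, Theorem~\ref{thm:paths} gives at least $T_k(n)$ angles larger than $\alpha$. The reverse inequality is \eqref{eq:upper}.
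\end{proof}

\begin{proof}[Proof of \eqref{eq:F}]
The upper bound follows from \eqref{eq:upper}. For the lower bound, choose $\theta$ uniformly in $[0,2\pi)$. Two directions at distance $\varepsilon<\pi/k$ are separated by one of the directions $\theta+\mathbb Z\pi/k$ with probability $k\varepsilon/\pi$. So an angle of size $\gamma>\alpha_k$ comes from a monochromatic path with probability $k(\gamma-\alpha_k)/\pi$. Smaller angles never do.

Since $\alpha_k\ge\pi/2$, each triangle has at most one angle in $(\alpha_k,\alpha]$. Take a set with exactly $f(n,\alpha)$ angles larger than $\alpha$. Then Theorem~\ref{thm:paths} gives
\[
 T_k(n)\le\E\,\Pi\le f(n,\alpha)+\frac k\pi(\alpha-\alpha_k)\binom n3 .
\]
Divide by $\binom n3$ and let $n\to\infty$.
\end{proof}

%======================================================================
\section{Near-optimal colorings and discontinuity points of \texorpdfstring{$F$}{F}}\label{sec:near}
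%======================================================================

In this section $k$ is fixed and $n\to\infty$. Call a set of vertices \emph{path-free} if it contains no monochromatic path. We show that a near-optimal coloring has many path-free sets of size $2^k$. In the plane, each of them contains a large angle that the coloring has not counted.

\subsection{Properties of near-optimal colorings}

\begin{proposition}\label{prop:stable}
There is a constant $\kappa=\kappa(k)>0$ with the following property. In any sequence of $k$-colored tournaments with $\Pi\le T_k(n)+o(n^3)$, the number of path-free sets of size $2^k$ is at least $\kappa n^{2^k}$ for all large $n$.
\end{proposition}

\begin{proof}
Take $m=L-1$ as in Section~\ref{sec:paths}, so that $m=n/2^{k-1}+O(1)$. By \eqref{eq:slack}, both $S_1$ and $S_2$ are $o(n^3)$. The sum $S_2$ has $O(n)$ terms, so the Cauchy--Schwarz inequality gives
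\begin{equation}\label{eq:l1}
 \sum_{j,\sigma}|W_j(\sigma)-c_j(\sigma)|=o(n^2).
\end{equation}

\emph{Almost all states are singletons.} For each slot $j$,
\[
 \sum_\sigma W_j(\sigma)=\sum_y|A_j(y)|^{1/2},\qquad \sum_\sigma c_j(\sigma)=2^{k-1}(m+1)\le n .
\]
By \eqref{eq:l1}, $\sum_{j,y}\bigl(|A_j(y)|^{1/2}-1\bigr)=o(n^2)$. A state that is not a singleton has at least four elements. So there are only $o(n^2)$ pairs $(j,y)$ for which $A_j(y)$ is not a singleton.

\emph{Many vertices lie near each corner.} Define the disjoint sets
\[
 V_\sigma=\{y:\ |q_i(y)-m\sigma_i|\le m/10\text{ for every }i\},\qquad\sigma\in\Sigma .
\]
Put $t=\lfloor m/10\rfloor$, and let $J_\sigma$ be the set of the $t$ slots with $c_j(\sigma)\le t$. If $j\in J_\sigma$ and $A_j(y)=\{\sigma\}$, then $y\in V_\sigma$ by Lemma~\ref{lem:schedule}(iii). Together with \eqref{eq:l1} and the preceding paragraph, this gives
\[
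 \binom{t+1}2-o(n^2)\le\sum_{j\in J_\sigma}W_j(\sigma)\le t\,|V_\sigma|+o(n^2).
\]
Hence $|V_\sigma|\ge m/20-o(n)$ for every $\sigma$.

\emph{Almost all transversals are path-free.} Let $x\in V_\sigma$ and $y\in V_\tau$ with $\sigma\ne\tau$. Apply \eqref{eq:K} in a coordinate where $\sigma$ and $\tau$ differ, exchanging $x$ and $y$ if necessary. It gives $K(x,y)\le m/5$. Call such an edge $x\to y$ of color $i$ \emph{wrong} if $(\sigma_i,\tau_i)\ne(0,1)$. A wrong edge has $q_i(x)+m-q_i(y)\ge9m/10$, so its slack is at least $7m/10$. Since $S_1=o(n^3)$, there are $o(n^2)$ wrong edges.

Now choose one vertex from each $V_\sigma$. All but $o(n^{2^k})$ choices contain no wrong edge. Within such a choice, the vertex from $V_\sigma$ has no entering edge of color $i$ if $\sigma_i=0$, and no leaving edge of color $i$ if $\sigma_i=1$. The chosen set is therefore path-free. Any positive $\kappa<(10\cdot2^k)^{-2^k}$ has the required property.
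\end{proof}

\subsection{The jumps}
The next lemma is due to Erd\H{o}s and Szekeres \cite{ES}. We include a proof.

\begin{lemma}\label{lem:ES}
Any $2^k$ points in the plane, no three on a line, determine an angle of at least $\alpha_k$.
\end{lemma}

\begin{proof}
Suppose that all angles are smaller, and let $y$ be a vertex of the convex hull. The other points lie in a cone at $y$ with opening less than $\pi-\pi/k$. So some sector coloring has no edge of color $1$ at $y$. This coloring has no monochromatic path.

Label each point $x$ by the corner whose $i$th coordinate is $1$ exactly when an edge of color $i$ enters $x$. The labels of the two ends of an edge of color $i$ differ in coordinate $i$. So the labels are distinct. Changing the first coordinate of the label of $y$ gives a corner different from all of them. This produces $2^k+1$ corners, which is impossible.
\end{proof}

We also use a simple observation. If no three of $n$ points are collinear, then at most $n(n-1)$ of their angles have any one size. Indeed, the apex and the point on one arm leave at most two choices for the point on the other arm, and each angle is counted twice in this way. So strict and weak inequalities define the same functions $F$ and $G$.

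\begin{proof}[Proof of Theorem~\ref{thm:F}]
The bounds \eqref{eq:F}, and with them the right limit, were proved in Section~\ref{sec:lower}. The function $F$ is nonincreasing, so it remains to exclude $F(\alpha_k)=4^{1-k}/3$.

In that case there are $n$-point sets with $T_k(n)+o(n^3)$ angles larger than $\alpha_k$. Take a sector coloring of each. Then $\Pi\le T_k(n)+o(n^3)$, so Proposition~\ref{prop:stable} gives at least $\kappa n^{2^k}$ path-free sets of size $2^k$. By Lemma~\ref{lem:ES}, each of these contains an angle of at least $\alpha_k$, and this angle does not come from a monochromatic path. One angle lies in at most $n^{2^k-3}$ of the sets. So there are at least $\kappa n^3$ such angles, and only $O(n^2)$ of them equal $\alpha_k$.

Adding the angles that do come from monochromatic paths, we find at least $T_k(n)+\kappa n^3-O(n^2)$ angles larger than $\alpha_k$. This is a contradiction.
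\end{proof}

%======================================================================
\section{Small angles: An exact interval and bounds}\label{sec:small}
%======================================================================

\begin{proposition}\label{prop:small}
For every integer $k\ge2$,
\[
 G(\alpha)\le\frac1k-\frac1{3k^2}\quad\text{for }\alpha<\frac\pi k,\qquad
 G\Bigl(\frac\pi k\Bigr)\ge\frac1{2k}+\frac k6\sin^2\frac\pi{2k}.
\]
\end{proposition}

\begin{proof}
For the upper bound, divide the points evenly among $k$ very short, equally spaced arcs of a circle. The inscribed angle $\angle xyz$ is half the arc from $x$ to $z$ that avoids $y$. So it is smaller than $\alpha$ exactly when $x$ and $z$ lie on the same short arc and $y$ is not between them on that arc. The proportion of such angles tends to $1/k-1/(3k^2)$.

For the lower bound, take a sector coloring in which no segment is parallel to a sector boundary. Two edges of the same color that both enter or both leave a point make an angle smaller than $\pi/k$. The number of these angles is
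\begin{equation}\label{eq:small}
 \sum_{y,i}\Bigl[\binom{a_i(y)}2+\binom{b_i(y)}2\Bigr]
 =\frac14\sum_{y,i}\Bigl[(a_i(y)+b_i(y))^2+(a_i(y)-b_i(y))^2\Bigr]-\binom n2 .
\end{equation}
By Cauchy--Schwarz, the squares $(a_i(y)+b_i(y))^2$ sum to at least $n(n-1)^2/k$.

For the other squares we bound the energy of a path of permutations, as Rahman, Vir\'ag and Vizer \cite{RVV} do in continuous time. Draw the line through $y$ with direction $\theta+i\pi/k$. Let $2\rho_i(y)$ be the number of points on its left minus the number on its right. For fixed $i$, the values $\rho_i(y)$ are $-\frac{n-1}2,\dots,\frac{n-1}2$ in some order. Thus
\[
 \sum_y\rho_i(y)^2=\frac{n^3-n}{12},\qquad \rho_{i+k}=-\rho_i,\qquad \rho_i-\rho_{i-1}=a_i-b_i\quad(1\le i\le k).
\]
The sequence $(\rho_i(y))_i$ has period $2k$ and mean zero. The smallest nonzero Laplacian eigenvalue of the $2k$-cycle is $4\sin^2\frac\pi{2k}$. Hence
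\[
 \sum_y\sum_{i=1}^k(a_i(y)-b_i(y))^2\ge4k\sin^2\frac\pi{2k}\cdot\frac{n^3-n}{12}.
\]
Insert both estimates in \eqref{eq:small}, divide by $3\binom n3$, and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
The function $G$ is nondecreasing. For the estimate as $\alpha\to0$, use the lower bound of Proposition~\ref{prop:small} with $k=\lceil\pi/\alpha\rceil$ and its upper bound with $k=\lceil\pi/\alpha\rceil-1$.

The upper bound with $k=2$ gives $G(\alpha)\le5/12$ for $\alpha<\pi/2$. It remains to prove $G(\pi/3)\ge5/12$. Call an angle \emph{medium} if it lies in $(\pi/3,2\pi/3)$. Among any three lines through a point, two meet at an angle of at most $\pi/3$. So for each point $y$, the pairs $\{x,z\}$ for which $\angle xyz$ is medium form a triangle-free graph. By Mantel's theorem this graph has at most $n^2/4$ edges. There are therefore at most $n^3/4$ medium angles, and at most $n^3/8$ triangles with two of them.

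Every triangle has an angle of at most $\pi/3$. If it has only one, then its other two angles are medium. So at least $2\binom n3-n^3/8$ angles are at most $\pi/3$, and only $O(n^2)$ of them equal $\pi/3$. Dividing by $3\binom n3$ gives $G(\pi/3)\ge\frac23-\frac14=\frac5{12}$.
\end{proof}

%======================================================================
\section{Open problems}\label{sec:open}
%======================================================================

\subsection{Plateaus of $F$}
Is $F$ constant on an interval immediately to the right of $\alpha_k$? This would follow if Theorem~\ref{thm:exact} held on an interval independent of $n$.

\subsection{The size of the jumps}
Theorem~\ref{thm:F} leaves $F(\alpha_k)$ undetermined. For $k=2$ this is the problem of the least proportion of obtuse triangles \cite{CCEG,DR}. The bound of \cite{Jeong} on the Tur\'an density of the tetrahedron gives $F(\pi/2)>0.1474$, while \eqref{eq:cceg} gives $F(\pi/2)\le4/27=0.1481\ldots$.

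\subsection{More exact values of $G$}
Is $G(\alpha)=1/k-1/(3k^2)$ for $\pi/(k+1)\le\alpha<\pi/k$? Theorem~\ref{thm:G} proves this for $k=2$. For large $k$ it shows that the formula is correct within a factor $1.1$.

\end{document}
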